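\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newenvironment{proof}{\noindent{\bf Proof.}\quad}{\hfill$\square$\medskip}

\title{A short proof of the existence theorems for non-Abelian Chern--Simons--Higgs vortices with flavor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chen, Han, Lozano and Schaposnik on self-dual vortices in the $SU(N)\times U(1)$ Chern--Simons--Higgs model with flavor. A single minimization, over a sublevel set of the nonnegative part of the functional, produces both the planar solution and the first doubly periodic solution. No integral constraints have to be resolved. The second doubly periodic solution comes from a degree count, so the Palais--Smale condition is not needed. We also recover the decay estimates, the behavior at large coupling and the quantized fluxes.
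\end{abstract}

\section{Introduction}

Vortices entered the theory of superconductivity with Abrikosov \cite{Ab} and relativistic field theory with Nielsen and Olesen \cite{NO}. At critical coupling they obey first-order equations, which reduce to an elliptic equation with an exponential nonlinearity and point sources \cite{JT}. A similar reduction is available for the electrically charged vortices of the Abelian Chern--Simons--Higgs model \cite{HKP,JW}. For that model, topological solutions on the plane were found in \cite{Wa,SY}. Doubly periodic solutions were found by Caffarelli and Yang \cite{CY}, and Tarantello \cite{Ta} showed that there are at least two of them.

Non-Abelian models lead to systems, for which the comparison principle is in general lost. Yang \cite{Ya} solved a large class of these systems on the plane. On a doubly periodic domain, two solutions were obtained by Nolasco and Tarantello \cite{NT} for $SU(3)$, and by X.~Han and Tarantello \cite{HT1} for general rank two couplings. The model with gauge group $SU(N)\times U(1)$ and flavor group $SU(N)$ was introduced in \cite{LMMS}. Its existence theory on both domains is due to Chen, Han, Lozano and Schaposnik \cite{CHLS}. Later, X.~Han, Lin and Yang \cite{HLY} found one periodic solution in arbitrary rank, and a second one was found in \cite{HT2} for $SU(4)$, $SU(5)$ and $SU(6)$.

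The periodic problem is the harder one, because its functional is unbounded below. The papers \cite{NT,HT1,CHLS,HLY,HT2} meet this difficulty by the constrained minimization that originates in \cite{CY}. One solves a coupled quadratic system for the exponentials of the mean values, on a set defined by discriminant inequalities. One then proves that the reduced functional is coercive, estimates it on the boundary of that set, and compares with suitable test functions. The second solution requires the Palais--Smale condition, whose proof is delicate because of the mixed term $\re^{u_1+u_2}$.

Our aim is to prove all the theorems of \cite{CHLS} without these steps. We write the functional as a nonnegative part $E$ plus a linear term, and take background functions supported in discs of radius comparable to $\lambda^{-1/2}$, where $\lambda$ is the coupling parameter. The Sobolev inequality then bounds the linear term by $E/2+C$, with $C$ independent of $\lambda$. This holds everywhere in the planar case, and on any fixed sublevel set of $E$ in the periodic case once $\lambda$ is large. A local minimizer follows at once on both domains. In the periodic case the total Leray--Schauder degree is zero, so this minimizer cannot be the only solution. The degree count involves only exact solutions, for which the maximum principle bounds every exponential term.

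Several ingredients are taken from earlier work. The functional is that of \cite{CHLS}, apart from the choice of background. The proofs of the pointwise bound, the necessary condition and the decay are condensed forms of those in \cite{CHLS}; see also \cite{HT1,HLY}. On the plane, Lemma \ref{sob} is a variant of the interpolation estimate used in \cite{JT,Wa,CHLS}. Obtaining a second solution from a vanishing degree is the method of J.~Han and Lin \cite{HL} and of J.~Han and Song \cite{HS} for Abelian models, and our Lemma \ref{bound} parallels the a priori bound in \cite{HS}. There the local degree is computed between a subsolution and a supersolution. Here we use the index of a local minimum \cite{Ra,Am}; see \cite{WWZ} for a related argument on finite graphs. The Pohozaev argument in section 4.1 is familiar from Ginzburg--Landau theory \cite{BBH}.

Section 2 recalls the equations and states the theorems. Section 3 contains the minimization and completes the planar case. Section 4 treats the doubly periodic case.

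\section{The model and main results}

Let $N\ge2$, and let $\kappa_1,\kappa_2>0$ be the Chern--Simons coefficients of the $U(1)$ and $SU(N)$ gauge fields. In the ansatz of \cite{LMMS,CHLS} the Higgs field is the color-flavor matrix ${\rm diag}\{\phi,\dots,\phi,\phi_N\}$. Put
\[
u_1=\ln|\phi|^2,\qquad u_2=\ln|\phi_N|^2,\qquad \lambda=\frac1{4\kappa_1^2},\qquad \kappa=\frac{\kappa_1}{\kappa_2}.
\]
The zeros of $\phi$ and $\phi_N$, repeated according to multiplicity, are prescribed points $Z_i=\{p_{i1},\dots,p_{in_i}\}$, $i=1,2$. We use the column vectors $u=(u_1,u_2)$, $n=(n_1,n_2)$, $\one=(1,1)$, and write
\[
q=(\re^{u_1}-1,\re^{u_2}-1),\qquad U={\rm diag}\{\re^{u_1},\re^{u_2}\}.
\]
The self-dual equations are then
\begin{equation}\label{sys}
\Delta u_i=\lambda\,(KUKq)_i+4\pi\sum_{s=1}^{n_i}\delta_{p_{is}},\qquad i=1,2,
\end{equation}
where
\[
K=\frac1N\begin{pmatrix}N-1+\kappa&1-\kappa\\(N-1)(1-\kappa)&1+(N-1)\kappa\end{pmatrix}.
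\]
By a solution we mean a pair satisfying \eqref{sys} in which $u_i$ is smooth off $Z_i$, and $u_i-m\ln|x-p|^2$ is smooth near a point $p\in Z_i$ of multiplicity $m$. Away from the vortex points, the magnetic fields are
\begin{equation}\label{fields}
F^0_{12}=-\frac{\Delta([N-1]u_1+u_2)}{\sqrt{2N}},\qquad
F^{N^2-1}_{12}=-\sqrt{\frac{N-1}{2N}}\,\Delta(u_1-u_2).
\end{equation}

We consider \eqref{sys} on $\R^2$ and on a doubly periodic domain $\Omega$, regarded as a flat torus. The following are the three theorems of \cite{CHLS}.

\begin{theorem}\label{th1}
Let $\kappa>0$ and $\lambda>0$. For every choice of vortex points in $\R^2$, the system \eqref{sys} has a solution with $u\to0$ as $|x|\to\infty$. Put $w=([N-1]u_1+u_2,\,u_1-u_2)$ and $\sigma_0=\min\{1,\kappa\}$. For each $\vep\in(0,1)$ and all sufficiently large $|x|$,
\begin{equation}\label{decay}
\sum_{i=1}^2\left(w_i^2+|\nabla w_i|^2\right)\le C(\vep)\,\re^{-\sigma_0\sqrt{2\lambda}(1-\vep)|x|}.
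\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let $\kappa>1$ and $\lambda>0$, and prescribe vortex points in $\Omega$ with $n_1+n_2\ge1$.
\begin{enumerate}
\item All solutions of \eqref{sys} satisfy $\re^{u_1}<1$ and $\re^{u_2}<1$.
\item A solution can exist only if
\[
\lambda\ge\frac{16\pi([N-1]n_1+n_2)}{N|\Omega|}.
\]
\item There is $\lambda_0>0$ such that \eqref{sys} has at least two solutions for every $\lambda>\lambda_0$. For one of them, $\re^{u_1}\to1$ and $\re^{u_2}\to1$ as $\lambda\to\infty$, in $L^p(\Omega)$ for $1\le p<\infty$ and at every point outside $Z_1\cup Z_2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
On either domain, the fluxes of these solutions are
\begin{align*}
\int F^0_{12}\ud x&=\frac{4\pi}{\sqrt{2N}}\,([N-1]n_1+n_2),\\
\int F^{N^2-1}_{12}\ud x&=4\pi\sqrt{\frac{N-1}{2N}}\,(n_1-n_2).
\end{align*}
\end{theorem}

The assumption $n_1+n_2\ge1$ is tacit in \cite{CHLS}; without it, $u=0$ would contradict part 1. Pointwise convergence is stated there almost everywhere.

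We need only the following properties of $K$. For $\{i,j\}=\{1,2\}$ and $z\in\R^2$,
\begin{equation}\label{K}
(Kz)_i=z_i+a_i(z_i-z_j),\qquad a_1=\frac{\kappa-1}{N},\quad a_2=(N-1)a_1.
\end{equation}
Thus $K\one=\one$, and the eigenvalues of $K$ are $1$ and $1+a_1+a_2=\kappa$. Both $K$ and $U$ are symmetric for the inner product
\[
\ip yz=(N-1)y_1z_1+y_2z_2,
\]
so $K$ and $K^{-1}$ are positive definite for it. Norms of vector-valued functions will refer to this inner product.

\section{Planar case}

We first construct a solution and then study it at infinity. The construction applies to the torus as well, so in section 3.1 the letter $D$ stands for either $\R^2$ or $\Omega$.

\subsection{Existence of solutions}

In this subsection $\kappa>0$ is arbitrary, and constants depend only on $N,\kappa,n_1,n_2$ and $D$.

Let $\eta(x)=\ln|x|^2+1-|x|^2$ for $|x|<1$, and $\eta(x)=0$ for $|x|\ge1$. Then $\eta\le0$ and $\eta\in L^2$. Since $\eta$ is $C^1$ across the unit circle, $\Delta\eta=4\pi\delta_0-4\chi_{B_1(0)}$. For a radius $r>0$, smaller than the injectivity radius if $D=\Omega$, define
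\[
u_i^0=\sum_{s=1}^{n_i}\eta\Big(\frac{x-p_{is}}r\Big),\qquad
h_i=\frac4{r^2}\sum_{s=1}^{n_i}\chi_{B_r(p_{is})}.
\]
By scaling,
\begin{equation}\label{back}
\|u^0\|_2\le Cr,\qquad \|h\|_2\le\frac Cr,\qquad \int_Dh\ud x=4\pi n.
\end{equation}
The substitution $u=u^0+v$ turns \eqref{sys} into
\begin{equation}\label{veq}
\Delta v=\lambda KUKq+h.
\end{equation}
On $H=W^{1,2}(D;\R^2)$ consider
\begin{align*}
E(v)&=\frac12\int_D\Big(\ip{\nabla v}{K^{-1}\nabla v}+\lambda\ip q{Kq}\Big)\ud x,\\
I(v)&=E(v)+\int_D\ip{K^{-1}h}{v}\ud x.
\end{align*}
Positive definiteness gives
\begin{equation}\label{pos}
\|\nabla v\|_2^2+\lambda\|q\|_2^2\le CE(v).
\end{equation}

Recall the standard consequence of Trudinger's inequality that, for $2\le p<\infty$, the map $g\mapsto\re^g-1$ from $W^{1,2}(D)$ to $L^p(D)$ is $C^1$ and bounded on bounded sets. Hence $E$ and $I$ are $C^1$. They are weakly sequentially lower semicontinuous, by convexity of the gradient term and Fatou's lemma. The critical points of $I$ are the weak solutions of \eqref{veq}. The right side of \eqref{veq} is in $L^2$, so a weak solution lies in $W^{2,2}(D)$, and local elliptic regularity makes $u^0+v$ a solution of \eqref{sys}.

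\begin{lemma}\label{sob}
Let $g\in W^{1,2}(D)$ and $\rho=\min\{|g|,1\}$. The inequality
\[
\|g\|_2\le C\|\rho\|_2\,(1+\|\nabla g\|_2)
\]
always holds if $D=\R^2$. If $D=\Omega$, it holds whenever $\|\rho\|_2\le\rho_0$, where $\rho_0>0$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Write $|g|=\rho+f$ with $f=(|g|-1)^+$. Since $\rho=1$ where $f>0$, the Cauchy--Schwarz inequality gives
\[
\|\nabla f\|_1\le\|\rho\|_2\|\nabla g\|_2,\qquad \|f\|_1\le\|\rho\|_2\|f\|_2.
\]
On $\R^2$ the claim follows from the Sobolev inequality $\|f\|_2\le S\|\nabla f\|_1$. On $\Omega$ that inequality reads $\|f\|_2\le S\|\nabla f\|_1+S\|f\|_1$, and its last term is at most $\frac12\|f\|_2$ if $\|\rho\|_2\le\rho_0=1/(2S)$.
\end{proof}

\begin{proposition}\label{min}
There are constants $L,E_0>0$ and $\lambda_0\ge0$, with $\lambda_0=0$ if $D=\R^2$, having the following property. For $\lambda>\lambda_0$ and $r=L/\sqrt\lambda$, the functional $I$ has a local minimizer $v_\lambda\in H$ with $E(v_\lambda)\le E_0$.
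\end{proposition}

\begin{proof}
Put $r=L/\sqrt\lambda$. The constants $C$ and $C_0$ below are independent of $L$ and $\lambda$. For $v\in H$ write $E=E(v)$ and $\rho_i=\min\{|v_i|,1\}$. From $\min\{|t|,1\}\le2|\re^t-1|$ we get $\rho_i\le|u_i^0|+2|q_i|$. By \eqref{back} and \eqref{pos},
\begin{equation}\label{rho}
\|\rho_i\|_2\le\frac{C}{\sqrt\lambda}\,(L+\sqrt E).
\end{equation}
Whenever Lemma \ref{sob} applies to both components of $v$, it yields
\begin{equation}\label{L2}
\|v\|_2\le\frac{C}{\sqrt\lambda}\,(L+\sqrt E)(1+\sqrt E).
\end{equation}
Since $\|h\|_2\le C\sqrt\lambda/L$, the powers of $\lambda$ cancel in the linear term:
\[
|I(v)-E|\le C_0\Big(1+\frac{\sqrt E}L\Big)(1+\sqrt E).
\]
Fix $L=4C_0$. The right side is then at most $E/2+C_1$, so for such $v$
\begin{equation}\label{low}
I(v)\ge\tfrac12E(v)-C_1.
\end{equation}
Also, $|\re^t-1|\le|t|$ for $t\le0$, and therefore
\[
I(0)=E(0)\le C\lambda\|u^0\|_2^2\le C_2.
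\]
Neither $C_1$ nor $C_2$ depends on $\lambda$. Set
\[
E_0=2(C_1+C_2),\qquad \mathcal A=\{v\in H: E(v)\le E_0+1\}.
\]

If $D=\Omega$, choose $\lambda_0$ so that, for $\lambda>\lambda_0$, the radius $r$ is below the injectivity radius and the right side of \eqref{rho} is at most $\rho_0$ on $\mathcal A$. On either domain, \eqref{L2} and \eqref{low} now hold throughout $\mathcal A$.

The set $\mathcal A$ contains $0$, is weakly sequentially closed, and is bounded by \eqref{pos} and \eqref{L2}. So $I$ attains its minimum over $\mathcal A$ at some $v_\lambda$. From $I(v_\lambda)\le I(0)\le C_2$ and \eqref{low} we obtain $E(v_\lambda)\le E_0$. As $E$ is continuous, $v_\lambda$ is an interior point of $\mathcal A$.
\end{proof}

For $D=\R^2$ we have thus solved \eqref{sys} for every $\lambda>0$. The solution $u=u^0+v_\lambda$ tends to zero at infinity, because $u^0$ has compact support and $v_\lambda\in W^{2,2}(\R^2)$.

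\medskip
\noindent{\bf Remark.} The proof used only that $K$ is symmetric and positive definite for some diagonal inner product. It therefore applies to any number of equations. In particular it gives the periodic solution of \cite{HLY}, whose normalized system has this form.

\subsection{Decay estimates and quantized fluxes}

Constants may now depend on $\lambda$ and on the solution. Near infinity we have $\Delta u=\lambda K^2u+O(|u|^2)$, and $\ip u{K^2u}\ge\sigma_0^2|u|^2$. Let $0<m<\sigma_0\sqrt{2\lambda}$. Outside a large disc,
\[
\Delta|u|^2\ge2\ip u{\Delta u}\ge m^2|u|^2,\qquad \Delta\re^{-m|x|}\le m^2\re^{-m|x|}.
\]
Both functions vanish at infinity, so the maximum principle gives $|u|^2\le C\re^{-m|x|}$ there. The interior gradient estimate for the Poisson equation \cite{GT} then gives, for large $|x|$,
\[
|\nabla u(x)|\le C\sup_{B_1(x)}(|u|+|\Delta u|)\le C\re^{-m|x|/2}.
\]
Since $w$ is linear in $u$, the choice $m=\sigma_0\sqrt{2\lambda}(1-\vep/2)$ proves \eqref{decay}, even with $C(\vep)=1$ once $|x|$ is large enough. This proves Theorem \ref{th1}.

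Away from the vortex points, $-\Delta u=h-\Delta v_\lambda$. The decay just proved and the divergence theorem give $\int_{\R^2}\Delta v_\lambda\ud x=0$, while $\int_{\R^2}h\ud x=4\pi n$. Integrating \eqref{fields} gives Theorem \ref{th3} on the plane.

\section{Doubly periodic case}

From now on $D=\Omega$, $\kappa>1$ and $n_1+n_2\ge1$. In particular $a_1,a_2>0$ in \eqref{K}. We begin with part 1 of Theorem \ref{th2}.

\begin{lemma}\label{neg}
For every $\lambda>0$, all solutions of \eqref{sys} on $\Omega$ satisfy $\re^{u_1}<1$ and $\re^{u_2}<1$.
\end{lemma}

\begin{proof}
Choose $i$ and $x_0$ to maximize $\re^{u_i(x_0)}$, and let $j$ be the other index. Suppose that the maximum exceeds $1$. Then $x_0\notin Z_i$, and $q(x_0)$ lies in the cone
\[
\Gamma=\{z\in\R^2: z_i>0,\ z_i\ge z_j\}.
\]
The matrix $K$ maps $\Gamma$ into itself by \eqref{K}. So does $U(x_0)$, since $\re^{u_i}\ge\re^{u_j}\ge0$ at $x_0$. Hence $\Delta u_i(x_0)=\lambda(KUKq)_i(x_0)>0$, which is impossible at a maximum. Thus $q_1,q_2\le0$.

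Now let $i$ be either index. The matrix $M=KUK$ is bounded, and off $Z_i$ its entries satisfy
\[
M_{ii}>0,\qquad M_{ij}=-a_i\big([1+a_i]\re^{u_i}+[1+a_j]\re^{u_j}\big)<0.
\]
Since $q_i\ge u_i$, on the connected set $\Omega\setminus Z_i$ we have
\[
\Delta u_i=\lambda M_{ii}q_i+\lambda M_{ij}q_j\ge\lambda M_{ii}u_i.
\]
If $u_i$ vanishes somewhere, the strong maximum principle gives $u_i\equiv0$, and the equation then gives $q_j\equiv0$. This contradicts $n_1+n_2\ge1$.
\end{proof}

Applying $K^{-1}$ to \eqref{sys} and integrating, we see that every solution satisfies
\begin{equation}\label{int}
-\lambda\int_\Omega UKq\ud x=b,\qquad b=4\pi K^{-1}n.
\end{equation}
All entries of $K^{-1}$ are positive by \eqref{K}, so $b_1,b_2>0$. Take the inner product of \eqref{int} with $\one$ and put $y=q+\frac12\one$. Since $\ip\one{K\one}=N$,
\begin{align*}
4\pi([N-1]n_1+n_2)&=\lambda\int_\Omega\ip{\tfrac12\one+y}{K(\tfrac12\one-y)}\ud x\\
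&=\lambda\int_\Omega\Big(\frac N4-\ip y{Ky}\Big)\ud x\le\frac{\lambda N|\Omega|}4.
\end{align*}
This is part 2 of Theorem \ref{th2}.

\subsection{The first solution}

For $\lambda>\lambda_0$, Proposition \ref{min} provides a solution $u=u^0+v_\lambda$. By \eqref{pos} it satisfies $\|q\|_2^2\le CE_0/\lambda$, and $|q_i|\le1$ by Lemma \ref{neg}. Hence $\re^{u_i}\to1$ in $L^p(\Omega)$ for $1\le p<\infty$. This alone gives almost everywhere convergence only along subsequences, so we add an argument for the whole family.

\begin{lemma}\label{point}
If $x_0\notin Z_1\cup Z_2$, then $q(x_0)\to0$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
Write $B_t=B_t(x_0)$. Since $r\to0$, there is a small $d>0$ such that $u=v_\lambda$ on $B_d$ for all large $\lambda$. Put $W=\frac\lambda2\ip q{Kq}$. On $B_d$ the equation gives $\partial_kW=\ip{K^{-1}\Delta u}{\partial_ku}$. Multiply by $(x-x_0)_k$, sum over $k$, and integrate by parts over $B_t$, $t<d$. With $u_\tau,u_\nu$ the tangential and normal derivatives, the result is the Pohozaev identity
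\[
2\int_{B_t}W\ud x=t\int_{\partial B_t}\Big(W+\tfrac12\ip{u_\tau}{K^{-1}u_\tau}-\tfrac12\ip{u_\nu}{K^{-1}u_\nu}\Big)\ud s.
\]
The integrand on the right is at most the density of $E(v_\lambda)$. Dividing by $t$ and integrating over $\lambda^{-1/2}<t<d$, we get
\[
2\ln(d\sqrt\lambda)\int_{B_{1/\sqrt\lambda}}W\ud x\le E_0.
\]
So the rescaled functions $\tilde u(\xi)=u(x_0+\xi/\sqrt\lambda)$ satisfy $\re^{\tilde u_i}\to1$ in $L^2$ of the unit disc.

On that disc, $\Delta\tilde u$ is uniformly bounded by Lemma \ref{neg}, and $\nabla\tilde u$ is bounded in $L^2$ by \eqref{pos}. Interior estimates bound $\nabla\tilde u$ uniformly on $|\xi|\le1/2$. As $\tilde u_i<0$, the functions $\re^{\tilde u_i}$ are uniformly Lipschitz there. They therefore converge to $1$ at $\xi=0$.
\end{proof}

\subsection{A second solution}

We use the basic properties of the Leray--Schauder degree, together with the classical formula for the index of a local minimum \cite{Ra,Am}. In the form proved by Amann \cite{Am} it reads as follows.

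\begin{quote}
Let $f$ be a $C^1$ functional on a real Hilbert space with $\nabla f={\rm Id}-T$, where $T$ is continuous and maps bounded sets to relatively compact sets. If an isolated critical point of $f$ is a local minimum, then $\deg(\nabla f,\mathcal B,0)=1$ for all small balls $\mathcal B$ centered at that point.
\end{quote}

Fix $\lambda>\lambda_0$ and the corresponding $u^0$ and $h$. Constants may now depend on them. Give $H$ the equivalent inner product
\[
(v,\psi)_H=\int_\Omega\Big(\ip{\nabla v}{K^{-1}\nabla\psi}+\ip v\psi\Big)\ud x,
\]
and define $T_t:H\to H$, $0\le t\le1$, by
\[
(T_tv,\psi)_H=\int_\Omega\ip{v-t\lambda UKq-K^{-1}h}{\psi}\ud x\qquad(\psi\in H).
\]
The map $(t,v)\mapsto v-t\lambda UKq-K^{-1}h$ is continuous into $L^2$ and bounded on bounded sets. Since the embedding $H\subset L^2$ is compact, so is its adjoint, and $T_t$ is a compact homotopy on bounded sets. We have $\nabla I={\rm Id}-T_1$. If $v=T_tv$, then $u^0+v$ solves \eqref{sys} with $t\lambda$ in place of $\lambda$.

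\begin{lemma}\label{bound}
The map $T_0$ has no fixed point. The fixed points of $T_t$ are bounded in $H$, uniformly for $0<t\le1$.
\end{lemma}

\begin{proof}
Let $v=T_tv$. The identity \eqref{int} holds with $t\lambda$ in place of $\lambda$, and $b\ne0$, so $t>0$. Lemma \ref{neg} now gives $u_i<0$, and hence $|\Delta v|\le C$ independently of $t$. If a bar denotes the mean over $\Omega$, then $v-\bar v$ is bounded in $W^{2,2}(\Omega)$, and so in $H$ and in $L^\infty$.

It remains to bound $\bar v$. From $u_i<0$ we get $\bar v_i\le-\overline{u_i^0}$. From \eqref{int}, $|q_j|\le1$ and $u_i^0\le0$ we get
\[
0<b_i\le C\int_\Omega\re^{u_i}\ud x\le C\re^{\bar v_i},
\]
which bounds $\bar v_i$ from below.
\end{proof}

Let $\mathcal B$ be an open ball in $H$ containing all these fixed points. By homotopy invariance,
\[
\deg(\nabla I,\mathcal B,0)=\deg({\rm Id}-T_0,\mathcal B,0)=0.
\]
If the local minimizer $v_\lambda$ were the only critical point of $I$, excision and the index formula would make this degree equal to $1$. So $I$ has another critical point, and \eqref{sys} has a second solution. This completes the proof of Theorem \ref{th2}. The two solutions are gauge-distinct, since $\re^{u_1}=|\phi|^2$ and $\re^{u_2}=|\phi_N|^2$ are gauge invariant.

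\subsection{Quantized fluxes over $\Omega$}

For any periodic solution, $-\Delta u=h-\Delta v$ away from the vortex points. By periodicity and \eqref{back}, the right side has integral $4\pi n$. Integrating \eqref{fields} gives Theorem \ref{th3} on $\Omega$.

\end{document}
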